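\documentclass{amsart}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P^1}
\newcommand{\GG}{\mathbf G}
\newcommand{\E}{\mathsf E}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title[Short proofs for Galois closure of genus zero]{Rational functions with Galois closure of genus zero: short proofs of the classification and permutation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H30; Secondary 14G15, 20B15, 11T06}
\keywords{rational functions over finite fields, Galois closure, Lang's theorem, exceptional covers}

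\begin{document}

\begin{abstract}
Let $k$ be a finite field. Fan recently classified the separable $k$-indecomposable rational functions whose Galois closure has genus zero, and showed that any separable rational function with such a closure is exceptional once it permutes $\PP(k)$. We give short proofs of both theorems, in every characteristic and with exact class counts.

One normalizer index counts the dihedral, polyhedral, and Lie-type classes, tame or wild. The permutation theorem follows from a multiple of $|k|+1$ being a sum of at most three small local terms. Its proof needs neither the classification of indecomposable functions nor Shintani descent.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a finite field $k=\F_q$, with characteristic $p$ and algebraic closure $\bar k$. For a separable $f\in k(X)$, write $\Omega_f$ for the Galois closure of $k(\mathbf x)/k(f(\mathbf x))$, where $\mathbf x$ is transcendental, and $\kappa_f$ for the full constant field of $\Omega_f$. We call $f$ a \emph{genus-zero function} if it is separable, $\deg f>1$, and $\Omega_f$ has genus zero. Its \emph{geometric pair} $(G,H)$ consists of the Galois groups of $\Omega_f\bar k$ over $\bar k(f(\mathbf x))$ and over $\bar k(\mathbf x)$. The \emph{tame} case is $p\nmid|G|$, and the \emph{wild} case is $p\mid|G|$.

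The \emph{$k$-M\"obius class} of $f$ is the set of all $\alpha\circ f\circ\beta$ with $\alpha,\beta\in\PGL_2(k)$. The function $f$ is \emph{$k$-indecomposable} if it is not a composite of two elements of $k(X)$ of degree at least $2$. It is \emph{exceptional} over a finite field $K\supseteq k$ if it is bijective on $\PP(L)$ for infinitely many finite extensions $L$ of $K$.

We write $D_m$ for the dihedral group of order $m$ and $\mu_n$ for the $n$th roots of unity in $\bar k$. The letter $Q$ always denotes a power of $p$, and $\ell$ a prime.

\medskip
\noindent\textit{Main results.}
The two theorems below are due to Fan \cite[Theorems~1.1 and~1.2]{Fan}; the contribution of this paper is their proofs. In the first, Fan's tame and wild lists and class counts are collected into one table.

\begin{theorem}[Classification over a prescribed field]\label{thm:class}
The geometric pairs of the $k$-indecomposable genus-zero functions are exactly those of Table~\ref{tab:class}. No pair is listed twice, and each belongs to the stated number of $k$-M\"obius classes of such functions. The classes that decompose over $\bar k$ are the starred ones and the affine ones with $r>1$.

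In the affine row, put $\F_Q=\F_p(\mu_n)$ and $r=\dim_{\F_Q}V$. The classes are represented by
\begin{equation}\label{eq:affine}
 X\Bigl(\sum_{i=0}^r c_iX^{(Q^i-1)/n}\Bigr)^n,
 \qquad c_i\in k,\quad c_r=1,\quad c_0\ne0,
\end{equation}
where $\sum c_i\tau^i$ is irreducible in the skew polynomial ring over $k$ with $\tau a=a^Q\tau$. The only equivalences among them are $c_i\mapsto c_iu^{(Q^r-Q^i)/n}$ with $u\in k^\times$.
\end{theorem}

\begin{table}[ht]
\small
\caption{The indecomposable classes. In the last two blocks $Q\geqslant4$, and $B$ is the stabilizer of a point of $\PP(\F_Q)$.}\label{tab:class}
\begin{tabular}{@{}lllc@{}}
\toprule
$G$&$H$&Condition&Classes per pair\\
\midrule
$C_\ell$&$1$&$\ell\ne p$&$2$\\
$V_4$&$1^*$&$p$ odd&$1$\\
$D_{2\ell}$&$C_2$&$\ell$ odd, $p\nmid2\ell$&$2$\\
$D_{2\ell}$&$C_2$&$\ell$ odd, $p=2$&$1$\\
$A_4$&$C_3$&$p$ odd&$2$\\
$S_4$&$S_3$&$p$ odd&$1$\\
$A_5$&$A_4,\ D_{10},\ S_3$&$p\ne2,5$&$1$\\
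$V\rtimes\mu_n$&$\mu_n$&$p\nmid n$, $r\geqslant1$ (affine row)&see \eqref{eq:count}\\
\midrule
$\PGL_2(Q)$&$B,\ D_{2(Q+1)}$&&$1$\\
&$D_{2(Q-1)}$&$Q\ne5$&$1$\\
&$\PGL_2(Q_0)$&$Q=Q_0^\ell$, $Q_0>2$, $\ell$ odd if $p$ is odd&$1$\\
&$S_4$&$Q=p\equiv\pm3\ (8)$&$1$\\
\midrule
$\PSL_2(Q)$,&$B$&&$2$\\
$p$ odd&$D_{Q-1}$&$Q\geqslant13$&$2$\\
&$D_{Q+1}$&$Q\ne7,9$&$2$\\
&$\PSL_2(Q_0)$&$Q=Q_0^\ell$, $\ell$ odd&$2$\\
&$A_4$&$Q=p\equiv\pm3\ (8)$, $p\not\equiv\pm1\ (10)$&$2$\\
&$\PGL_2(Q_0)$&$Q=Q_0^2$&$1$\\
&$S_4$&$Q=p\equiv\pm1\ (8)$&$1$\\
&$A_5$&$Q=p\equiv\pm1\ (10)$&$1$\\
&$A_5$&$Q=p^2$, $p\equiv\pm3\ (10)$&$1$\\
&$D_{Q-1}^*$&$Q=7,9,11$&$1$\\
&$D_{Q+1}^*$&$Q=7,9$&$1$\\
&$A_4^*$&$Q=p\equiv\pm11,\pm19\ (40)$&$1$\\
\bottomrule
\end{tabular}
\end{table}

For $p=3$, the rows with $G=A_4$ and $G=S_4$ are listed in \cite{Fan} as the Borel cases with $Q=3$.

\begin{theorem}[Permutation, exceptionality, and extension degrees]\label{thm:perm}
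Let $f\in k(X)$ be a genus-zero function with $\kappa_f=\F_{q^d}$. Let $\mathcal E_f$ be the set of positive divisors $g$ of $d$ such that $f$ is exceptional over $\F_{q^g}$. Then for all $m\geqslant1$,
\[
 f\text{ permutes }\PP(\F_{q^m})
 \iff f\text{ is exceptional over }\F_{q^m}
 \iff \gcd(m,d)\in\mathcal E_f.
\]
The set $\mathcal E_f$ omits $d$ and is closed under taking divisors. In particular, the set of such $m$ is purely periodic, and it is either empty or contains every $m$ prime to $d$.
\end{theorem}

\medskip
\noindent\textit{Method.}
For Theorem~\ref{thm:class} we work over $\bar k$ and regard Frobenius as a self-map of the projective line, so the constant field never has to be tracked. Outside the cyclic, $V_4$, and affine cases, $G$ has index at most $2$ in its normalizer $\widehat G$ in $\PGL_2(\bar k)$, and the pair $(G,H)$ has $[\mathrm N_{\widehat G}(H):H]$ forms over $k$. This gives existence and the count together. It replaces the coefficient computations, discriminants, $3$-adic specialization, and explicit invariants of \cite[\S\S4--8]{Fan}. The affine classes are counted by noting that a subspace stable under a scalar $c$ is a vector space over $\F_Q(c)$.

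For Theorem~\ref{thm:perm}, let $N$ be the number of Frobenius-stable $G$-orbits on ordered pairs of distinct sheets. We prove an identity $(q+1)N=\sum_yN_y$, with one term for each $y\in\PP(k)$. If $f$ is a permutation, only branch points contribute, and their contributions are too small to allow $N>0$. The argument applies directly to every stabilizer $H$.

\medskip
\noindent\textit{Relation to previous work.}
The only earlier proofs that we know are those of \cite{Fan}; the extension to genus one in \cite{FanOne} takes Theorem~\ref{thm:perm} as an input. The complex case of the classification is treated by Pakovich \cite{Pak}.

Our triples are a version over $\bar k$ of Fan's semilinear data. Counting forms through a normalizer is standard descent and appears in \cite[\S\S2,~6]{Fan}, where the affine normalization is also found. We use Dickson's subgroup lists, as Fan does. We derive the starred Lie-type rows from those lists, borrowing a centralizer argument and a fusion argument from Giudici \cite[\S3]{Giu}. Lemma~\ref{lem:simple} is the known count of irreducible skew polynomials \cite{Odo,LeB}, and \eqref{eq:cohen} is due to Cohen \cite{Coh}; proofs are included.

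Averaging fixed points over Frobenius cosets is classical; see Guralnick--Tucker--Zieve \cite[\S\S3--4]{GTZ}, who credit their setup to Lenstra. Fan \cite[\S9]{Fan} combines the local first moment with integrality of the global second moment, reduces to indecomposable functions, and handles the Lie-type groups by Shintani descent. We instead split the second moment into local terms and estimate each one. The quantity $\gcd(e,q-1)$ that arises at tame points is familiar from the Carlitz--Wan conjecture; see \cite{DXZ}.

Section~\ref{sec:triples} sets up the dictionary and states the external inputs. Sections~\ref{sec:nonaffine} and~\ref{sec:affine} prove Theorem~\ref{thm:class}. Section~\ref{sec:perm} proves Theorem~\ref{thm:perm} and depends only on Section~\ref{sec:triples}.

\section{Frobenius triples and $k$-M\"obius classes}\label{sec:triples}

\subsection{Adapted quotient maps}

Put $\GG=\PGL_2(\bar k)$, $\Phi_Q(z)=z^Q$, and $\Phi=\Phi_q$. We view rational functions as self-maps of $\PP(\bar k)$ and write composition as juxtaposition. If $u^{(q)}$ is obtained from $u\in\bar k(z)$ by raising its coefficients to the $q$th power, then $\Phi u=u^{(q)}\Phi$. Thus $u\in k(z)$ exactly when $u$ commutes with $\Phi$.

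A \emph{Frobenius map} is an element of the coset $\GG\Phi=\Phi\GG$. Lang's theorem \cite{Lang} for $\PGL_2$ says that \emph{every Frobenius map is $\GG$-conjugate to $\Phi$}. In particular, it has exactly $q+1$ fixed points.

A \emph{quotient map} for a finite group $J\leqslant\GG$ is a generator $\pi_J$ of $\bar k(z)^J$. It exists by L\"uroth's theorem, its fibers are the $J$-orbits, and $J=\{g\in\GG:\pi_Jg=\pi_J\}$. We call it \emph{adapted} to a Frobenius map $\sigma$ if $\pi_J\sigma=\Phi\pi_J$.

\begin{lemma}[Adapted quotient maps]\label{lem:adapted}
The group $J$ has a quotient map adapted to $\sigma$ if and only if $\sigma$ normalizes $J$. Such a map is unique up to left composition with $\PGL_2(k)$, and the Frobenius maps to which it is adapted form the coset $J\sigma$.
\end{lemma}

\begin{proof}
By Lang's theorem we may take $\sigma=\Phi$, so that adapted means defined over $k$. For any quotient map $\pi_J$, the function $\pi_J^{(q)}$ is a quotient map for $\Phi J\Phi^{-1}$. This proves necessity. If $\Phi$ normalizes $J$, then $\pi_J=\gamma\pi_J^{(q)}$ with $\gamma\in\GG$, so $\pi_J\Phi=\gamma\Phi\pi_J$. Write $\gamma\Phi=\beta^{-1}\Phi\beta$ with $\beta\in\GG$; then $\beta\pi_J$ is adapted. Two adapted maps differ by an element of $\GG$ commuting with $\Phi$. Finally, a map adapted to $\Phi$ is adapted to $g\Phi$ exactly when $\pi_Jg=\pi_J$.
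\end{proof}

\begin{definition}[Frobenius triple]
A \emph{triple} $(G,H,\sigma)$ consists of a finite group $G\leqslant\GG$, a core-free proper subgroup $H$, and a Frobenius map $\sigma$ normalizing both. Two triples are \emph{equivalent} if their data $(G,H,H\sigma)$ are conjugate under $\GG$. A subgroup of $G$ is \emph{stable} if $\sigma$ normalizes it. The triple is \emph{indecomposable} if no stable subgroup lies strictly between $H$ and $G$.
\end{definition}

\begin{proposition}[Triples and classes]\label{prop:dictionary}
For a triple, choose adapted quotient maps and define $f$ by $\pi_G=f\pi_H$. This gives a bijection between equivalence classes of triples and $k$-M\"obius classes of genus-zero functions, and $(G,H)$ is the geometric pair of $f$. The function $f$ is $k$-indecomposable exactly when the triple is indecomposable, and $\bar k$-indecomposable exactly when $H$ is maximal in $G$.
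\end{proposition}

\begin{proof}
We have $f\Phi\pi_H=\pi_G\sigma=\Phi f\pi_H$, so $f\in k(X)$. Since $H$ is core-free, $\bar k(z)$ is the Galois closure of the separable extension $\bar k(\pi_H)/\bar k(\pi_G)$. By Lemma~\ref{lem:adapted}, the class of $f$ depends only on the class of the triple.

Conversely, given $f$, write $\Omega_f\bar k=\bar k(z)$. This embeds $G$ in $\GG$, and $\mathbf x=\pi_H(z)$ and $f(\mathbf x)=\pi_G(z)$ are quotient maps. The automorphism of $\bar k(\mathbf x)$ that fixes $\mathbf x$ and raises constants to the $q$th power fixes $f(\mathbf x)$, so it extends to $\bar k(z)$. The extension sends $z$ to $\gamma(z)$ for some $\gamma\in\GG$, and $\pi_H^{(q)}\gamma=\pi_H$. Hence $\pi_H$, and with it $\pi_G$, is adapted to $\sigma=\gamma^{-1}\Phi$. By Lemma~\ref{lem:adapted}, $(G,H,\sigma)$ is a triple and $\pi_H$ determines $H\sigma$. Changing $z$ conjugates these data, and changing $f$ within its class composes $\pi_H$ and $\pi_G$ with elements of $\PGL_2(k)$. So the two constructions are mutually inverse.

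Decompositions $f=f_2f_1$ over $\bar k$ correspond to groups $J$ between $H$ and $G$ through $\pi_J=f_1\pi_H$. Both factors lie in $k(X)$ exactly when $\pi_J$ is adapted, and this can be arranged exactly when $J$ is stable.
\end{proof}

The group $G\langle\sigma\rangle$ acts on the set of \emph{sheets} $\Xi=G/H$, with $\sigma$ sending $gH$ to $\sigma g\sigma^{-1}H$. The sheet $gH$ corresponds to the conjugate $\pi_Hg^{-1}(z)$ of $\mathbf x$, and the resulting permutation group is the arithmetic monodromy group of $f$.

\subsection{Group-theoretic inputs}

Write $\widehat G=\mathrm N_{\GG}(G)$, and call a point $P$ \emph{ramified} if its stabilizer $G_P$ is nontrivial. We use two classical results going back to Dickson \cite[Chapter~XII]{Dic}.

\medskip
\noindent\textbf{(D1)} \textit{Finite subgroups of $\GG$} \cite{VM,Bea,Fab}.
A finite subgroup that fixes a point is conjugate to
\[
 V\rtimes\mu_n=\{z\mapsto\zeta z+v:\zeta\in\mu_n,\ v\in V\},
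\]
where $p\nmid n$ and $V\subset\bar k$ is a finite $\F_p(\mu_n)$-subspace, possibly zero. The other finite subgroups are those of Table~\ref{tab:groups}, and each is determined up to conjugacy by its isomorphism type. In the last row, $\iota=[\PGL_2(Q):G]$, and the two ramified orbits are $\PP(\F_Q)$ and $\F_{Q^2}\setminus\F_Q$. The last column follows from the list itself: $\widehat G$ permutes the ramified points, so it is finite.

\begin{table}[ht]
\small
\caption{Finite subgroups of $\GG$ without a fixed point.}\label{tab:groups}
\begin{tabular}{@{}llll@{}}
\toprule
$G$&Condition&$|G_P|$ on the ramified orbits&$\widehat G$\\
\midrule
$V_4$&$p$ odd&$2,2,2$&$S_4$\\
$D_{2n}$&$n\geqslant3$, $p\nmid2n$&$2,2,n$&$D_{4n}$\\
$D_{2n}$&$n\geqslant3$ odd, $p=2$&$2,n$&$G$\\
$A_4$&$p\geqslant5$&$2,3,3$&$S_4$\\
$S_4$&$p\geqslant5$&$2,3,4$&$G$\\
$A_5$&$p\geqslant7$&$2,3,5$&$G$\\
$A_5$&$p=3$&$6,5$&$G$\\
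$\PSL_2(Q),\ \PGL_2(Q)$&$Q\geqslant3$&$Q(Q-1)/\iota,\ (Q+1)/\iota$&$\PGL_2(Q)$\\
\bottomrule
\end{tabular}
\end{table}

\medskip
\noindent\textbf{(D2)} \textit{Maximal subgroups} \cite[Theorems~2.1, 2.2, and~3.5]{Giu}; see also \cite{BHR}.
For $Q\geqslant4$, the core-free maximal subgroups of $\PGL_2(Q)$ and $\PSL_2(Q)$ are the unstarred groups $H$ in the last two blocks of Table~\ref{tab:class}. The dihedral groups in those blocks are the \emph{Cartan normalizers}, that is, the stabilizers of a pair of points of $\PP(\F_Q)$ or of a conjugate pair in $\F_{Q^2}\setminus\F_Q$.

\section{Classification: reduction and non-affine cases}\label{sec:nonaffine}

\subsection{Reduction and the abelian cases}

\begin{lemma}[Restrictions on the stabilizer]\label{lem:reduction}
Let $(G,H,\sigma)$ be indecomposable.
\begin{enumerate}
\item The group $H$ is a complement to every nontrivial abelian characteristic subgroup $T$ of $G$.
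\item If $|G|$ is not a prime power, then $H\ne1$ and $\mathrm N_G(H)=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $TH$ is stable, and it differs from $H$ because $H$ is core-free. So $TH=G$. Then $T\cap H$ is normal in $G$, hence trivial.

For (2), we first find a nontrivial stable subgroup of prime-power order, which rules out $H=1$. If $\sigma$ commutes with an element of prime order, take the group it generates. Otherwise the conjugates $g\sigma g^{-1}$ with $g\in G$ are distinct and fill $G\sigma$. By Sylow's theorem some element of $G\sigma$ normalizes a nontrivial Sylow subgroup, and therefore so does $\sigma$. Thus $H\ne1$. The stable group $\mathrm N_G(H)$ is then proper, so it equals $H$.
\end{proof}

Apply (1) to the subgroups of a cyclic group, to the subgroups of rotations in $D_{2n}$ with $n\geqslant3$, and to the subgroup $V_4$ of $V_4$, $A_4$, or $S_4$. Apply (2) to $A_5$. For these groups, only the following pairs remain:
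\begin{equation}\label{eq:small}
\begin{gathered}
 (C_\ell,1),\quad(V_4,1),\quad(D_{2\ell},C_2),\quad(A_4,C_3),\quad(S_4,S_3),\\
 (A_5,A_4),\quad(A_5,D_{10}),\quad(A_5,S_3).
\end{gathered}
\end{equation}
Here $H$ is maximal except when $G=V_4$.

\begin{proposition}[The cyclic and $V_4$ classes]\label{prop:abelian}
For $\ell\ne p$, the pair $(C_\ell,1)$ has two classes. For odd $p$, the pair $(V_4,1)$ has exactly one indecomposable class, whose arithmetic monodromy group is $A_4$.
\end{proposition}

\begin{proof}
The Frobenius maps normalizing $\mu_\ell$ are the maps $cz^{\pm q}$, and conjugation by a scaling makes $c=1$. The two resulting triples are inequivalent, since only one of them interchanges the fixed points of $G$.

For $G=V_4$, some Frobenius map normalizes $\widehat G=S_4$, because $\Phi\widehat G\Phi^{-1}$ is conjugate to $\widehat G$. All automorphisms of $S_4$ are inner, so some Frobenius map $\sigma_0$ centralizes $\widehat G$. The triples with group $G$ are then $(G,1,s\sigma_0)$ with $s\in S_4$, and equivalence is conjugacy of $s$. No subgroup of order $2$ is stable exactly when $s$ is a $3$-cycle.
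\end{proof}

\subsection{Maximal stabilizers}

\begin{lemma}[Number of forms of a pair]\label{lem:forms}
Let $G\ne V_4$ be a group in Table~\ref{tab:groups}, and let $H$ be a core-free self-normalizing subgroup. Suppose that all subgroups of $G$ isomorphic to $H$ are conjugate under $\widehat G$. Then the triples with group $G$ and stabilizer isomorphic to $H$ form exactly
\[
 w(H):=[\mathrm N_{\widehat G}(H):H]
\]
classes. Two of them are equivalent if and only if they have the same coset $G\sigma$.
\end{lemma}

\begin{proof}
By (D1), $\Phi G\Phi^{-1}$ is conjugate to $G$, so some Frobenius map $\sigma$ normalizes $G$. After multiplying it by an element of $\widehat G$, we may assume that it normalizes $H$ too. The Frobenius maps normalizing both groups form the set $\mathrm N_{\widehat G}(H)\sigma$. This set consists of $w(H)$ cosets of $H$, which lie in distinct cosets of $G$ because $\mathrm N_G(H)=H$. Since $[\widehat G:G]\leqslant2$, the map $\sigma$ acts trivially on $\widehat G/G$. Hence conjugation by $\widehat G$ preserves each coset of $G$ in $\widehat G\sigma$, and both assertions follow.
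\end{proof}

Call a finite subgroup $H\leqslant\GG$ \emph{rigid} if it preserves no set of one or two points. The rigid groups are those in the last five rows of Table~\ref{tab:groups}.

\begin{lemma}[Rigid subgroups]\label{lem:rigid}
Let $H$ be rigid. For each $Q$, at most one element of $\GG\Phi_Q$ centralizes $H$. If $g\in\GG$ and both $H$ and $gHg^{-1}$ lie in $\PGL_2(Q)$, then $g\in\PGL_2(Q)$.
\end{lemma}

\begin{proof}
A group preserves the fixed set of any element that centralizes it, so $H$ has trivial centralizer in $\GG$. This proves the first assertion. For the second, both $\Phi_Q$ and $g^{-1}\Phi_Qg$ centralize $H$, so they are equal.
\end{proof}

\begin{proposition}[Geometrically indecomposable classes]\label{prop:maximal}
The counts in the unstarred rows of Table~\ref{tab:class}, other than the cyclic and affine rows, are correct.
\end{proposition}

\begin{proof}
In these rows $H$ is maximal and self-normalizing, so every triple is indecomposable. We check the conjugacy hypothesis of Lemma~\ref{lem:forms} and compute $w(H)$.

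For the pairs in \eqref{eq:small}, the subgroups isomorphic to $H$ are already conjugate in $G$. Hence $w(H)=[\widehat G:G]$.

Now let $G$ be $\PSL_2(Q)$ or $\PGL_2(Q)$ with $Q\geqslant4$. A subgroup isomorphic to $B$, or to a Cartan normalizer of order at least $6$, is again the stabilizer of a point or pair of the same kind. Both $G$ and $\widehat G$ are transitive on the points or pairs of each kind, so $w(H)=\iota$. Every other listed $H$ is rigid. By (D1) and Lemma~\ref{lem:rigid}, its copies in $G$ are conjugate under $\widehat G$, and $\mathrm N_{\widehat G}(H)=\widehat H$. So $w(H)=[\widehat H:H]$, which is given by Table~\ref{tab:groups}.
\end{proof}

\subsection{Nonmaximal Lie-type stabilizers}

\begin{proposition}[The starred Lie-type classes]\label{prop:novelty}
Let $G$ be $\PSL_2(Q)$ or $\PGL_2(Q)$ with $Q\geqslant4$. An indecomposable triple with $H$ nonmaximal exists exactly for the starred pairs in the last block of Table~\ref{tab:class}, and it is then unique up to equivalence.
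\end{proposition}

\begin{proof}
\emph{Step 1: the candidates.}
Let $(G,H,\sigma)$ be such a triple. By Lemma~\ref{lem:reduction}, $H\ne1$ is self-normalizing. It is not a Klein four-group: otherwise it would be a Sylow $2$-subgroup, and Burnside's transfer theorem would give $G$ a normal $2$-complement.

Suppose that $H$ is not rigid. Let $\Delta$ be the fixed set of $H$ if this is nonempty, and otherwise the fixed set of the rotations in the dihedral group $H$. Then $\Delta$ has one or two points and is preserved by $\sigma$ and by $\Phi_Q$. Its stabilizer in $G$ is a proper stable subgroup containing $H$, hence equals $H$. So $H$ is conjugate to $B$ or is a Cartan normalizer. By (D2), the pair is one of the five starred dihedral pairs or $(\PGL_2(5),D_8)$.

Suppose that $H$ is rigid, and let $M$ be a maximal subgroup containing it. Since $M$ is not stable, $M\ne\PSL_2(Q)$. If $M$ were a subfield subgroup, it would be the centralizer in $G$ of some $\rho\in\GG\Phi_{Q_0}$. Lemma~\ref{lem:rigid} would give $\sigma\rho\sigma^{-1}=\rho$, making $M$ stable. Thus $M$ is $A_4$, $S_4$, or $A_5$. As $H$ is rigid and self-normalizing, this forces $H=A_4$, $M=A_5$, and $G=\PSL_2(Q)$ with $Q$ odd. The four-group in $H$ has normalizer $G\cap\widehat H=H$ in $G$, so it is a Sylow $2$-subgroup. Hence $Q\equiv\pm3\pmod8$, and (D2) gives $Q=p\equiv\pm11,\pm19\pmod{40}$.

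\emph{Step 2: their forms.}
In each candidate pair $H$ is self-normalizing. The proof of Proposition~\ref{prop:maximal} shows that Lemma~\ref{lem:forms} applies, with $w(H)=2$, except that $w(H)=1$ for $\PGL_2(5)$. By (D2), the maximal subgroups $M$ containing $H$ have a single isomorphism type: $S_4$ for $H=D_6,D_8$, and $A_5$ for $H=D_{10},A_4$. In each case $H$ is maximal in $M$, all copies of $H$ in $M$ are conjugate in $M$, and $w(M)=1$.

By Lemma~\ref{lem:forms} for $M$, all Frobenius maps that normalize $G$ and some copy of $M$ in $G$ lie in one coset $\Gamma_0$ of $G$. A triple $(G,H,\sigma)$ with $G\sigma\ne\Gamma_0$ is therefore indecomposable. On the other hand, some $\sigma\in\Gamma_0$ normalizes $M$, and then some element of $M\sigma$ also normalizes $H$. So the class with coset $\Gamma_0$ is decomposable. This leaves $w(H)-1$ indecomposable classes.
\end{proof}

\begin{remark}[The named classes]
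The cyclic triple with $\sigma=z^q$ gives $X^\ell$. The one with $\sigma=z^{-q}$ gives the R\'edei function $\nu^{-1}\circ X^\ell\circ\nu$, where $\nu=(X-\delta^q)/(X-\delta)$ and $\delta\in\F_{q^2}\setminus k$, since $\nu\Phi=\sigma\nu$.

For $a\in k^\times$, the triple $(\langle\mu_\ell,a/z\rangle,\langle a/z\rangle,\Phi)$ gives the Dickson polynomial $D_\ell(X,a)$. For odd $p$ both classes arise in this way, because $\Phi$ fixes or interchanges the fixed points $\pm\sqrt a$ of $H$ according as $a$ is a square or not.

For $p\geqslant5$, the elements of $S_4\setminus A_4$ interchange the two $A_4$-orbits with $|G_P|=3$. So the corresponding branch points are rational in one tetrahedral class and conjugate in the other; these are the split and nonsplit classes.

In Proposition~\ref{prop:novelty} one has $\Gamma_0=G\Phi$. Indeed, $\Phi$ centralizes a copy of $M$ unless $Q=9$ and $M=A_5$; in that case $\Phi_3$ normalizes one, since $\mathrm{P\Sigma L}_2(9)\cong S_6$. The starred Lie-type classes therefore have arithmetic monodromy group $\PGL_2(Q)$, or $M_{10}$ when $Q=9$ and $\F_9\not\subseteq k$.
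\end{remark}

\section{Classification: affine cases and completion}\label{sec:affine}

\subsection{Normal forms}

For a finite field $F\subset\bar k$, an \emph{$F[\Phi]$-module} will mean a finite $\Phi$-stable $F$-subspace of $\bar k$. Fix $n$ prime to $p$, and put $\F_Q=\F_p(\mu_n)$ and $\F_R=k\cap\F_Q$.

\begin{proposition}[Affine classes]\label{prop:affine}
The indecomposable classes with group of the form $V\rtimes\mu_n$, $V\ne0$, correspond to the simple $\F_Q[\Phi]$-modules $V$ modulo multiplication by $\mu_{n(q-1)}$. Their representatives and equivalences are as in Theorem~\ref{thm:class}, and they decompose over $\bar k$ exactly when $r>1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduction}, $H$ is a complement to $V$. The map $\sigma$ fixes $\infty$, the only fixed point of $V$. It also fixes a finite fixed point of $H$: there is only one if $n>1$, and any finite fixed point of $\sigma$ will do if $n=1$. Moving that point to $0$ and rescaling, we get $H=\mu_n$ and $\sigma=\Phi$. The groups between $H$ and $G$ are the groups $W\rtimes\mu_n$ with $W$ an $\F_Q$-subspace of $V$. So the triple is indecomposable exactly when $V$ is simple, and $H$ is maximal exactly when $r=1$.

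An equivalence between two normalized triples has the form $z\mapsto cz+b$. It replaces $V$ by $cV$ and conjugates $\Phi$ to a map with leading coefficient $c^{1-q}$, which must lie in $\mu_n$. Thus $c\in\mu_{n(q-1)}$, or equivalently $c^n\in k^\times$. Conversely, every such scaling is an equivalence.

The map $V\mapsto L_V=\prod_{v\in V}(z-v)$ identifies the modules with the monic separable polynomials $\sum c_iz^{Q^i}\in k[z]$. Composition of such polynomials is multiplication of skew polynomials. A submodule $W$ gives the factorization $L_V=L_{L_W(V)}\circ L_W$, and the kernel of a right factor is a submodule. So $V$ is simple exactly when $\sum c_i\tau^i$ is irreducible. The adapted maps $\pi_H=z^n$ and $\pi_G=L_V(z)^n$ give \eqref{eq:affine}. Finally, $L_{cV}(z)=c^{Q^r}L_V(z/c)$, which is the stated action with $u=c^n$.
\end{proof}

\subsection{Exact enumeration}

\begin{lemma}[Simple modules]\label{lem:simple}
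Let $F\subset\bar k$ be a finite field, $F_0=F\cap k$, and $t=[F:F_0]$. Every simple $F[\Phi]$-module is killed by $h(\Phi^t)$ for a unique monic irreducible $h\in F_0[Y]$, and $h\ne Y$. Each such $h$, of degree $s$, belongs to exactly $(q^s-1)/(|F_0|^s-1)$ simple modules, all of dimension $s$ over $F$.
\end{lemma}

\begin{proof}
The operators in $F_0[\Phi^t]$ commute with $F$ and $\Phi$, and $\Phi$ is injective. So the first assertion follows from Schur's lemma. Put $E=F_0[Y]/(h)$. The kernel of $h(\Phi^t)$ on $\bar k$ has $q^{ts}$ elements. It is a module over the cyclic $E$-algebra generated by $F\otimes_{F_0}E$ and $\Phi$, with $\Phi^t=Y$. This algebra is central simple of dimension $t^2$, hence isomorphic to $M_t(E)$ by Wedderburn's theorem. Its simple module $E^t$ has $|F|^s$ elements. The kernel is a sum of $m$ copies of $E^t$, where $|E|^m=q^s$, so it has $(|E|^m-1)/(|E|-1)$ simple submodules.
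\end{proof}

For $D\mid\gcd(r,R-1)$, let $\mathcal C(D)$ be the number of monic $h\in\F_R[Y]$, $h\ne Y$, such that $h(Y^D)$ is irreducible of degree $r$. With $\varphi$ and $\mu$ the Euler and M\"obius functions,
\begin{equation}\label{eq:cohen}
 \mathcal C(D)=\frac{\varphi(D)}r
 \sum_{\substack{e\mid r/D\\ \gcd(e,D)=1}}\mu(e)\bigl(R^{r/(De)}-1\bigr).
\end{equation}
Indeed, put $E=\F_{R^{r/D}}$. By Kummer theory, the roots of these $h$ are the elements that generate both the extension $E/\F_R$ and the cyclic group $E^\times/(E^\times)^D$. If $\F_R\subseteq E'\subseteq E$ and $[E:E']=e$, then $[E^\times:E'^\times]\equiv e\pmod D$. So $E'$ contains $|E'^\times|\varphi(D)/D$ elements generating that group if $\gcd(e,D)=1$, and none otherwise. M\"obius inversion and division by $r/D$ give \eqref{eq:cohen}.

\begin{proposition}[Number of affine classes]\label{prop:count}
For given $n$ and $r$, the number of indecomposable affine classes is
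\begin{equation}\label{eq:count}
 \frac1{n(q-1)}\sum_{\substack{c\in\F_{Q^r}\\ c^n\in k^\times}}
 \frac jD\,\mathcal C(D)\,\frac{q^{r/j}-1}{R^{r/D}-1},
\end{equation}
where $j=[\F_Q(c):\F_Q]$ and $D=[k\F_Q(c):k\F_Q]$. For $r=1$ this equals $\gcd(q-1,(Q-1)/n)$.
\end{proposition}

\begin{proof}
We apply Burnside's lemma to the action of $\mu_{n(q-1)}$ on the simple $\F_Q[\Phi]$-modules of dimension $r$. A module is fixed by $c$ exactly when it is a vector space over $F=\F_Q(c)$. This requires $j\mid r$, and the module is then a simple $F[\Phi]$-module of dimension $s=r/j$.

Put $t=[\F_Q:\F_R]$, $\Psi=\Phi^t$, and $F_0=F\cap k$. Then $[F:F_0]=tD$ and $[F_0:\F_R]=j/D$. Since $q^t=|k\F_Q|$, the element $\Psi(c)/c$ is a power of $c^{q-1}\in\F_Q$ and of $c^{Q-1}\in k$. It therefore lies in $\F_R^\times$, and its order is $D$. So $D\mid R-1$.

Let $V$ be any simple $F[\Phi]$-module of dimension $s$, with polynomial $h\in F_0[Y]$. Let $h_1$ be the monic irreducible multiple of $h$ in $\F_R[Y]$. Then $h_1(\Psi^D)$ kills $V$, and $\deg h_1\leqslant r/D$. By Lemma~\ref{lem:simple} for $\F_Q$, the dimension of a simple $\F_Q[\Phi]$-submodule of $V$ is the degree of an irreducible factor of $h_1(Y^D)$. Hence $V$ is simple over $\F_Q[\Phi]$ exactly when $h_1(Y^D)$ is irreducible of degree $r$.

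There are $\mathcal C(D)$ such $h_1$. Each splits over $F_0$ into $j/D$ irreducible factors $h$ of degree $s$. By Lemma~\ref{lem:simple} for $F$, each factor belongs to $(q^{r/j}-1)/(R^{r/D}-1)$ modules. This proves \eqref{eq:count}. For $r=1$ the sum has $\gcd(n(q-1),Q-1)$ terms, each equal to $q-1$.
\end{proof}

\subsection{Completion of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:dictionary} it suffices to classify indecomposable triples, and (D1) lists the possible groups. The affine groups with $V\ne0$ are covered by Propositions~\ref{prop:affine} and~\ref{prop:count}. The groups $\PSL_2(Q)$ and $\PGL_2(Q)$ with $Q\geqslant4$ are covered by (D2) and Propositions~\ref{prop:maximal} and~\ref{prop:novelty}. The remaining groups, including $\PSL_2(3)\cong A_4$ and $\PGL_2(3)\cong S_4$, are covered by \eqref{eq:small} and Propositions~\ref{prop:abelian} and~\ref{prop:maximal}. For a fixed $p$, the conditions in Table~\ref{tab:class} list each group once and each of its stabilizer types once, so the cases are disjoint.
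\end{proof}

\section{Permutation, exceptionality, and extension degrees}\label{sec:perm}

Let $f$ be any genus-zero function, with triple $(G,H,\sigma)$ and adapted quotient maps satisfying $\pi_G=f\pi_H$. Put $\Gamma=G\sigma$. For $a\in\Gamma$, let $\chi(a)$ be the number of sheets fixed by $a$.

\subsection{Local and global moments}

We use the coset form of Burnside's lemma: if $a$ normalizes a finite group $J$ and $\langle J,a\rangle$ acts on a finite set, then the mean number of fixed points on $Ja$ is the number of $a$-stable $J$-orbits. To see this, note that a point $x$ is fixed by $|J_x|$ elements of $Ja$ if its orbit is stable, and by none otherwise.

Write $\E$ for the mean over $\Gamma$. Then $\E[\chi]=1$, and
\[
 N:=\E[\chi(\chi-1)]
\]
is the number of $\sigma$-stable $G$-orbits on ordered pairs of distinct sheets.

Let $y\in\PP(k)$ and $P\in\pi_G^{-1}(y)$. Since $\pi_G(\sigma P)=y$, the set $\Gamma_P=\{a\in\Gamma:aP=P\}$ is a coset of $G_P$. Write $\E_y$ for the mean over $\Gamma_P$, and put
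\[
 N_y:=\E_y[\chi(\chi-1)].
\]
These means do not depend on $P$, because $\chi$ is invariant under conjugation by $G$.

\begin{lemma}[Moment identities]\label{lem:moments}
For $y\in\PP(k)$, the number of points of $\PP(k)$ in $f^{-1}(y)$ is $\E_y[\chi]$. Moreover,
\begin{equation}\label{eq:key}
 (q+1)N=\sum_{y\in\PP(k)}N_y.
\end{equation}
\end{lemma}

\begin{proof}
The map $gH\mapsto\pi_H(g^{-1}P)$ identifies the $G_P$-orbits on $\Xi$ with the points of $f^{-1}(y)$. An element $a\in\Gamma_P$ sends $gH$ to $ag\sigma^{-1}H$, whose image is $\pi_H(\sigma g^{-1}P)=\Phi\pi_H(g^{-1}P)$. So stable orbits correspond to rational points, and the first assertion follows.

For \eqref{eq:key}, sum $\chi(a)(\chi(a)-1)$ over all pairs $(a,P)$ with $a\in\Gamma$ and $aP=P$. Each $a$ has $q+1$ fixed points, so the sum is $(q+1)|G|N$. Each such $P$ lies over some $y\in\PP(k)$, and the $[G:G_P]$ points over $y$ contribute $|G_P|N_y$ each.
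\end{proof}

For the next two lemmas, assume that $f$ permutes $\PP(k)$. Then $\E_y[\chi]=1$ for every $y\in\PP(k)$, and therefore
\begin{equation}\label{eq:local}
 N_y=\E_y[(\chi-1)^2],\qquad
 N_y\leqslant\max_{\Gamma_P}\chi-1\leqslant|G_P|-1.
\end{equation}
In particular, if $\chi(a)\ne1$, then every fixed point of $a$ lies over a point $y$ with $N_y>0$ and is ramified.

\begin{lemma}[Tame points]\label{lem:tame}
Let $P$ lie over $y\in\PP(k)$, with $p\nmid|G_P|$. There is a divisor $t_y$ of $\gcd(|G_P|,q-1)$ such that $\chi$ takes only the values $0$ and $t_y$ on $\Gamma_P$. Hence $N_y=t_y-1\leqslant q-2$.
\end{lemma}

\begin{proof}
Move $P$ to $\infty$. The leading coefficient embeds $G_P$ in $\bar k^\times$. So $G_P$ is cyclic, and conjugation by any element of $\Gamma_P$ raises its elements to the $q$th power. Since $\E_y[\chi]=1$, exactly one $G_P$-orbit on $\Xi$ is preserved by $\Gamma_P$, and it contains all the fixed sheets. Identify it with $\mathbb Z/e\mathbb Z$, where $e$ divides $|G_P|$. The elements of $\Gamma_P$ act on it by maps $x\mapsto qx+c$, and such a map has either $0$ or $\gcd(e,q-1)$ fixed points.
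\end{proof}

\begin{lemma}[Wild points]\label{lem:wild}
Let $V\subset\bar k$ be the group of translations in $G$, and let $b\in\Gamma$ satisfy $b(\infty)=\infty$ and $\chi(b)=0$. Then
\[
 S=\{z\in\bar k:b(z)-z\in V\}
\]
has $q|V|$ elements. Each of them is ramified and lies over a point $y\in\PP(k)$ with $N_y>0$.
\end{lemma}

\begin{proof}
The polynomial $b(z)-z$ has degree $q$ and derivative $-1$, so $|S|=q|V|$. Each point of $S$ is fixed by some $a\in Vb$, and it suffices to show that $\chi(a)\ne1$. Suppose that $a$ fixes a sheet $\xi$, and identify the orbit $V\xi$ with the group $V/V_\xi$. Then $a$ acts on it by an automorphism $\alpha$, and $b$ by a map $x\mapsto\alpha(x)+c$. As $b$ fixes no sheet, $\alpha-1$ is not surjective. So it is not injective, and $a$ fixes a second sheet.
\end{proof}

\subsection{The permutation criterion}

\begin{proposition}[Permutation criterion]\label{prop:criterion}
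The function $f$ permutes $\PP(k)$ if and only if $N=0$.
\end{proposition}

\begin{proof}
If $N=0$, then $\chi\leqslant1$ on $\Gamma$, and $f$ is injective on $\PP(k)$ by Lemma~\ref{lem:moments}.

Conversely, suppose that $f$ permutes $\PP(k)$ and that $N\geqslant1$. By \eqref{eq:key}, $\Sigma:=\sum_yN_y$ is a positive multiple of $q+1$. By \eqref{eq:local}, only ramified orbits contribute to it. We go through the list (D1).

\medskip
\noindent\emph{Groups with a fixed point.}
Here $G=V\rtimes\mu_n$, and all ramified points lie in $V\cup\{\infty\}$. Since $\E[\chi]=1$ and $N>0$, some $b\in\Gamma$ has $\chi(b)=0$. If $V=0$, the $q+1\geqslant3$ fixed points of $b$ cannot all be ramified. If $V\ne0$, then $b$ fixes $\infty$, and Lemma~\ref{lem:wild} gives $q|V|$ finite ramified points, which is too many.

\medskip
\noindent\emph{Dihedral and polyhedral groups.}
We use \eqref{eq:local} and Lemma~\ref{lem:tame}. For $V_4$ and the dihedral groups, $\Sigma\leqslant1+1+(q-2)=q$. For $A_4$, $S_4$, and $A_5$ with $p\nmid|G|$, we have $\Sigma\leqslant1+2+4=7$, so $q=5$. But then $3\nmid q-1$, and $\Sigma\leqslant1+0+(q-2)<q$.

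For $A_5$ with $p=3$, we have $\Sigma\leqslant5+4$, so $q=3$. The tame orbit then contributes $0$, so the wild orbit must contribute exactly $4$. Thus six nonnegative integers $\chi(a)$ with sum $6$ satisfy $\sum\chi(a)(\chi(a)-1)=24$. This is impossible: that sum is $30$ if one of them is $6$, and at most $20$ otherwise.

\medskip
\noindent\emph{The groups $\PSL_2(Q)$ and $\PGL_2(Q)$.}
Both $\sigma$ and $\Phi$ normalize $G$, so $\Gamma\subseteq\PGL_2(Q)\Phi$. The two ramified orbits $\PP(\F_Q)$ and $\F_{Q^2}\setminus\F_Q$ therefore lie over rational points $y_0$ and $y_1$. Since $N_{y_1}\leqslant q-2$, we have $N_{y_0}>0$, so $\chi$ vanishes somewhere on $\Gamma_\infty$.

Let $b(z)=\lambda z^q+v$, with $\lambda,v\in\F_Q$, be any element of $\Gamma_\infty$ with $\chi(b)=0$. Put $T(z)=\lambda z^q-z$. By Lemma~\ref{lem:wild}, the set $S=T^{-1}(\F_Q)$ has $qQ$ elements and lies in $\F_{Q^2}$. As $S\not\subseteq\F_Q$, the same lemma gives $N_{y_1}>0$.

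The additive map $z\mapsto z^Q-z$ commutes with $T$, so it sends $S$ into $\ker T$. Its kernel on $S$ is $\F_Q$, so by counting its image is all of $\ker T$. Since $S\subseteq\F_{Q^2}$, every $x\in\ker T$ thus satisfies $x^Q=-x$. Now $\ker T=kw$, where $w^{1-q}=\lambda$. It follows that
\begin{equation}\label{eq:norm}
 k\subseteq\F_Q,\qquad \lambda^{(Q-1)/(q-1)}=w^{1-Q}=-1.
\end{equation}
The integer $t_{y_1}>1$ divides $(Q+1)/\iota$ and $q-1$, hence also $Q-1$. So $t_{y_1}=2$, $q$ is odd, and $N_{y_1}=1$. It remains to show that $N_{y_0}\leqslant2$, for then $\Sigma\leqslant3\leqslant q$.

Suppose that $\iota=2$. Then $Q\equiv3\pmod4$, so $\lambda$ is a nonsquare in $\F_Q$ by \eqref{eq:norm}. Hence every $a\in\Gamma_\infty=G_\infty b$ has a nonsquare leading coefficient $\lambda'$. The difference $x$ of two finite fixed points of $a$ satisfies $x^{1-q}=\lambda'$, so $x\notin\F_Q$. Thus $a$ fixes a point that is unramified or lies over $y_1$, and $\chi(a)\leqslant2$ by Lemma~\ref{lem:tame}. Now \eqref{eq:local} gives $N_{y_0}\leqslant1$.

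Suppose that $\iota=1$, and let $\varepsilon$ be the proportion of $\Gamma_\infty$ on which $\chi$ vanishes. The leading coefficients on $\Gamma_\infty$ are equidistributed in $\F_Q^\times$, so \eqref{eq:norm} gives $\varepsilon\leqslant1/(q-1)$. Since $\E_{y_0}[\chi]=1$, the positive part of $\chi-1$ has mean $\varepsilon$. By Lang's theorem, the centralizer in $G_\infty$ of any $a\in\Gamma_\infty$ embeds in a point stabilizer of $\PGL_2(k)$ on $\PP(k)$. So the conjugates of $a$ fill at least the proportion $1/(q(q-1))$ of $\Gamma_\infty$, and $\chi(a)-1\leqslant q(q-1)\varepsilon\leqslant q$. Therefore
\[
 N_{y_0}\leqslant(q+1)\varepsilon\leqslant\frac{q+1}{q-1}\leqslant2.\qedhere
\]
\end{proof}

\subsection{Extension degrees}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
The map $\sigma$ permutes the nonempty set of $G$-orbits on ordered pairs of distinct sheets. Let $b_1,\ldots,b_s$ be its cycle lengths on this set. Over $\F_{q^m}$ the function $f$ has triple $(G,H,\sigma^m)$, so Proposition~\ref{prop:criterion} gives
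\begin{equation}\label{eq:cycles}
 f\text{ permutes }\PP(\F_{q^m})\iff b_i\nmid m\text{ for all }i.
\end{equation}

A function field of genus zero over a finite field is rational, so we may choose $z$ with $\Omega_f=\kappa_f(z)$. Then $G\leqslant\PGL_2(\kappa_f)$ and $\pi_H\in\kappa_f(z)$. Lemma~\ref{lem:adapted} over $\kappa_f$ gives $\sigma^d\in H\Phi^d$, and $\Phi^d$ centralizes $G$. Thus $\sigma^d$ acts on $\Xi$ as an element of $H$, and every $b_i$ divides $d$.

Condition \eqref{eq:cycles} therefore depends only on $\gcd(m,d)$. It passes from $m$ to every divisor of $m$, and it fails for $m=d$. If it holds for $m$, then it holds for $m(1+jd)$ for all $j\geqslant0$, so $f$ is exceptional over $\F_{q^m}$. Conversely, a function that is exceptional over $\F_{q^m}$ is injective on $\PP(\F_{q^m})$, hence permutes it. All the assertions follow.
\end{proof}

\section{Concluding remarks}

Geometrically, \eqref{eq:key} counts rational points on the normalized nondiagonal components of the curve $f(X)=f(Y)$. Exactly $N$ of these components are defined over $k$. Each is a quotient of the Galois closure, so it has genus zero and exactly $q+1$ rational points. This exact count takes the place of the Weil estimate in \cite[\S2]{GTZ}, and together with the small number of branch points it explains why no lower bound on $q$ is needed.

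Every class in Table~\ref{tab:class} is specified here by its triple, from which a representative is obtained through $\pi_G=f\pi_H$. For expanded formulas for the quartic, icosahedral, and Lie-type representatives, and for the further results on extension degrees of individual families and on polynomial representatives, we refer to \cite{Fan}. Those results are neither used nor reproved here.

\end{document}
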